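# A short proof of the Álvarez-Nodarse–Durán theorem on q-Krall polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Nodarse and Durán proved that the orthogonal polynomials of certain Christoffel transforms of the q-Meixner functional are eigenfunctions of a q-difference operator of order $2k+2$. We derive the whole theorem from one identity, which follows from the fact that the classical operator is an affine function of a parameter. The higher order operator turns out to be a sum of products of classical second order operators, so its order is evident. The same proof gives the four companion theorems of their paper. An independent dimension count proves their Conjectures A and B1, with the conjectured order as an upper bound.

## 1. Introduction

### Notation and classical facts

Let $q\ne0,\pm1$ be real. Write $(a)_n=(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $Tf(x)=f(qx)$. A *q-difference operator* is an operator $\sum_{j=s}^r f_j(x)T^j$ with rational coefficients that maps polynomials to polynomials. Its *order* is $r-s$ if $f_sf_r\neq0$.

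For a linear functional $\rho$ and a polynomial $w$, put $(w\rho)(f)=\rho(wf)$. As in [AD], polynomials $Q_n$ of degree $n$ are *orthogonal* for $\rho$ if $\rho(Q_nQ_m)=0$ for $n\ne m$.

Call $(b,c)$ *admissible* if $c\neq0$ and $b\ne q^{-n}$ for all $n\ge1$. The q-Meixner polynomials are

$$
M_n(x;b,c;q)=\sum_{i=0}^n\frac{(q^{-n})_i\,(x)_i}{(bq)_i\,(q)_i}\Big(-\frac{q^{n+1}}{c}\Big)^i,\qquad m_n=\frac{(-1)^n}{(q)_n}M_n(x;b,c;q).
$$

Let $\rho_{b,c}$ be the functional defined by $\rho_{b,c}(m_n)=\delta_{n,0}$. The proof of the main theorem uses only the following two textbook facts [KLS, §14.13].

**(F1)** $D_{b,c}\,m_n=q^nm_n$, where

$$
D_{b,c}=I+\frac{(x-1)(x+bc)}{x^2}(T-I)+\frac{c(x-bq)}{x^2}(T^{-1}-I).
$$

**(F2)** For $0<q<1$, $0\le bq<1$ and $c>0$, the $m_n$ are orthogonal for $\rho_{b,c}$, which is the measure with mass

$$
W_{b,c}(s)=\frac{(bq)_s\,(-bcq^{s+1})_\infty}{(q)_s\,(-c)_\infty}\,c^sq^{\binom s2}\quad\text{at } x=q^{-s},\qquad s\ge0.
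$$

By the definition of $\rho_{b,c}$, its moments are rational functions of $(q,b,c)$, regular at every admissible point. So a rational identity between moments that holds on an open set of parameters holds wherever its terms are defined. In particular, the $m_n$ are orthogonal for all admissible $(b,c)$.

### The main theorem

The following is [AD, Theorem 4.4], the result stated in the introduction of that paper, together with a closed formula for the operator.

**Theorem 1.** *Let $k\ge1$. Let $(b,c)$ be admissible, with $b\ne0$ and $(-cq)_k\neq0$, so that the polynomial*

$$
P(y)=M_k\big(qy;-c,\tfrac1{bc};q\big)=\sum_{j=0}^kp_jy^j
$$

*is defined and has degree $k$. Assume $P(q^n)\ne0$ for all $n\ge0$. Then the polynomials*

$$
Q_0=1,\qquad Q_n=m_n+\frac{P(q^n)}{P(q^{n-1})}\,m_{n-1}\quad(n\ge1)
$$

*are orthogonal for*

$$
\nu=(x+bcq)\cdots(x+bcq^k)\,\rho_{b,cq^{k+1}}.
$$

*They are eigenfunctions of the q-difference operator*

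$$
L=\sum_{j=0}^k\frac{p_j}{1-q^{j+1}}\;D_{b,cq^{j+1}}\,\big(D_{b,c}\big)^j, \tag{1}
$$

*which has order exactly $2k+2$.*

### Previous work

Earlier q-Krall polynomials came from adding point masses to q-classical measures; see Grünbaum and Haine [GH] and Vinet and Zhedanov [VZ]. Durán introduced Christoffel transforms into the subject in the discrete case [D1], and then developed the method of $\mathcal D$-operators [D2].

The only proof of Theorem 1 that I know is the original one. It has four parts.

1. A general lemma on $\mathcal D$-operators is imported from [D2].
2. The $\mathcal D$-operator, defined on $m_n$ by a sum over all lower degrees, is identified with a q-difference operator. This uses Verma's connection formula, a double limit and a summation theorem. It is written out for one of the three q-Meixner cases.
3. A formula for $\nu(m_n)$ is verified by matching the three-term recurrence with the q-difference equation of a second family. The initial value needs a further induction on $k$, using the forward shift operator.
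4. The order of the operator is left to a computation that is not given.

### What is new

The polynomials, their orthogonality and the existence of the operator are due to [AD]. The new points are these.

- Both halves of the theorem are derived from the single identity $(\star)$ below. No connection formula, summation theorem, three-term recurrence or shift operator is needed.
- The functional $\nu$ is written as a linear combination of $k+1$ classical functionals. These produce the $k+1$ terms of $P$, so $P$ is computed and need not be known in advance.
- Formula (1) makes the order visible.
- The same argument proves the other four theorems of [AD], for which only sketches are given there (Section 3).

Section 4, on the conjectures, is independent of this proof.

Some ingredients have precedents. The shape $\Lambda(D)+E\,P(D)$ in Step 2 is Durán's [D2]. Contiguous relations and parameter-shifted classical operators are used in Iliev's work on bispectral extensions; see [I] and [DFI, §2.2]. Step 4 is the usual argument for a Geronimus transform.

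## 2. Proof of Theorem 1

Put $D_j=D_{b,cq^j}$, $\rho_j=\rho_{b,cq^j}$ and $u_n=(-1)^nm_n$. Any term containing $u_{-1}$ is to be omitted. Then $Q_n$ is a nonzero multiple of

$$
R_n=\frac{u_n}{P(q^n)}-\frac{u_{n-1}}{P(q^{n-1})}.
$$

**Step 1. The identity.** Since $(q^{-n})_i(-q^{n+1})^i=q^{\binom{i+1}2}(q)_n/(q)_{n-i}$, the definition of $m_n$ reads

$$
u_n=\sum_{i=0}^n\frac{\phi_i}{(q)_{n-i}},\qquad \phi_i=\phi_i(x;b,c)=\frac{q^{\binom{i+1}2}(x)_i}{(bq)_i\,(q)_i\,c^i}. \tag{2}
$$

Hence $u_n-u_{n-1}=\sum_i q^{n-i}\phi_i/(q)_{n-i}$. This is $q^n$ times (2) with $c$ replaced by $cq$. By (F1), the identity

$$
D_j(u_n-u_{n-1})=q^nu_n-q^{n+j-1}u_{n-1} \tag{$\star$}
$$

therefore holds for $j=1$, as well as for $j=0$. Both sides are affine functions of $q^j$, so it holds for every $j$.

**Step 2. The operator.** This step works for any polynomial $P$ of degree $k$ with all $P(q^n)\ne0$. Write $D_j=D_0+(1-q^j)E$, where $E$ does not depend on $j$. Then $(\star)$ gives $E(u_n-u_{n-1})=q^{n-1}u_{n-1}$, and (1) becomes

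$$
L=\Lambda(D_0)+E\,P(D_0),\qquad \Lambda(y)=\sum_{j=0}^k\frac{p_j\,y^{j+1}}{1-q^{j+1}}.
$$

Now $P(D_0)R_n=u_n-u_{n-1}$ and $\Lambda(qy)-\Lambda(y)=-yP(y)$. Therefore

$$
\big(L-\Lambda(q^n)\big)R_n=\frac{\Lambda(q^n)-\Lambda(q^{n-1})}{P(q^{n-1})}\,u_{n-1}+q^{n-1}u_{n-1}=0 .
$$

The extreme shifts $T^{\pm(k+1)}$ occur only in the last summand of (1), which is a nonzero multiple of $D_{k+1}D_0^k$. Their coefficients are products of nonzero rational functions. So $L$ has order $2k+2$.

**Step 3. The values $\nu(u_n)$.** We have $\rho_j(D_jf)=\rho_j(f)$ for every polynomial $f$, because this holds on the q-Meixner basis with parameters $(b,cq^j)$. Applying $\rho_j$ to $(\star)$ gives

$$
(1-q^n)\rho_j(u_n)=(1-q^{n+j-1})\rho_j(u_{n-1}).
$$

Since $u_0=1$, it follows that

$$
\rho_{j+1}(u_n)=\frac{(q^{j+1})_n}{(q)_n}=\frac{(q^{n+1})_j}{(q)_j}\qquad(j\ge0). \tag{3}
$$

The weights in (F2) satisfy $(q^{-s}+bcq)W_{b,cq}(s)=(1+c)W_{b,c}(s)$. Thus

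$$
(x-z_j)\rho_j=\kappa_j\rho_{j-1}, \tag{4}
$$

where $z_j=-bcq^j$ and $\kappa_j=1+cq^{j-1}$.

Put $\mu_j=(x-z_{j+1})\cdots(x-z_k)\rho_{k+1}$, so that $\mu_0=\nu$ and $\mu_k=\rho_{k+1}$. For $j<k$, split the first factor as $(x-z_{k+1})+(z_{k+1}-z_{j+1})$. By (4),

$$
\mu_j=\kappa_{j+2}\cdots\kappa_{k+1}\,\rho_{j+1}+(z_{k+1}-z_{j+1})\,\mu_{j+1}.
$$

Set $K=\kappa_2\cdots\kappa_{k+1}\neq0$ and $r_i=(z_{k+1}-z_i)/\kappa_{i+1}$. Iterating, and then using (3), we get

$$
\nu=K\sum_{j=0}^kr_1\cdots r_j\,\rho_{j+1},\qquad
\nu(u_n)=K\sum_{j=0}^kr_1\cdots r_j\,\frac{(q^{n+1})_j}{(q)_j}. \tag{5}
$$

Here $r_i=-bcq^{k+1}(1-q^{i-1-k})/(1+cq^i)$, so

$$
r_1\cdots r_j=\frac{(q^{-k})_j}{(-cq)_j}\,(-bcq^{k+1})^j.
$$

The last sum in (5) is thus the defining series of $P(q^n)$. That is, $\nu(u_n)=KP(q^n)$.

**Step 4. Orthogonality.** Let $n\ge1$ and $z=z_{k+1}$. Step 3 gives $\nu(R_n)=0$. By (4), $(x-z)\nu$ is a multiple of $\rho_0$, so $\nu\big((x-z)fR_n\big)=0$ whenever $\deg f\le n-2$. Hence $R_n$ is orthogonal to every polynomial of degree less than $n$. ∎

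**Remarks.** In the range of (F2), $\nu$ is a positive measure, since each factor $x+bcq^i$ is positive on the support.

The proof also covers the limiting case $b=0$, in which $P=1$. Whenever $P$ is constant, the $R_n$ are eigenfunctions of $D_1$, and so also of $D_1^{k+1}$, which has order $2k+2$.

## 3. The four companion theorems

For $q^\alpha\notin\{q^{-1},q^{-2},\dots\}$, the q-Laguerre polynomials of [AD] are

$$
\ell_n^\alpha(x)=\frac{(-1)^n}{(q)_n(q^{\alpha+1})_n}\,M_n(-x;0,-q^{-\alpha};q).
$$

Their normalized functional $\omega_\alpha$ is the reflection of $\rho_{0,-q^{-\alpha}}$ under $x\mapsto-x$. A hat denotes dilation: $\hat\rho(f)=\rho\big(f(q^{k+1}x)\big)$.

**Theorem 2** ([AD, Theorems 4.5, 4.6, 5.2, 5.4]). *Let $k\geq1$. In each row below, assume $P(q^n)\neq0$ for all $n\ge0$. Then the polynomials*

$$
Q_0=1,\qquad Q_n=g_n+\varepsilon_n\frac{P(q^n)}{P(q^{n-1})}\,g_{n-1}
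$$

*are orthogonal for $\nu$ and are eigenfunctions of a q-difference operator of order $2k+2$.*

| Case | $g_n$ | $\nu$ | $\varepsilon_n$ | $P(y)$ |
|---|---|---|---|---|
| II | $m_n$ | $\prod_{i=1}^k(x-bq^{1-i})\,\rho_{bq^{-k-1},cq^{k+1}}$ | $\frac1{1-bq^n}$ | $M_k(by;b,c;1/q)$ |
| III | $m_n$ | $\prod_{i=1}^k(x-q^i)\,\hat\rho_{bq^{-k-1},c}$ | $\frac{c+q^n}{c(1-bq^n)}$ | $M_k(qy;1/b,bc;q)$ |
| IV | $\ell^\alpha_n$ | $\prod_{i=1}^k(1+xq^{-i})\,\hat\omega_\alpha$ | $1$ | $\sum_{j=0}^k(-1)^jq^{(\alpha+k)j-\binom j2}\frac{(q^{-k})_j(qy)_j}{(q)_j}$ |
| V | $\ell^k_n$ | $\omega_{k-1}+N\delta_0$ | $\frac1{1-q^{k+n}}$ | $1+N\frac{(qy)_k}{(q)_k}$ |

*In II and III we assume $c\ne0$ and $b\ne q^m$ for all integers $m\le k$. In III we also assume $b\ne0$ and $c\ne-q^n$ for all $n\ge1$.*

As noted in [AD], case V recovers results of [VZ]. The table corrects some misprints in the arXiv text of [AD]. They concern the nonvanishing hypotheses in II and III, the notation for the dilation in III, the exponent $\binom j2$ in IV, and a sign and an index shift in V.

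**Proof.** *Cases II and III.* Write $e_n=e_n(x;b,c)$ for the sum in (2). In Section 2, family number $j$ was the q-Meixner family with parameters $(b,cq^j)$, with operator $D_j$ and functional $\rho_j$. Apart from identifying the sum (5), the proof used only three properties:

- (a) $D_j$ is affine in $q^j$;
- (b) $u_0=1$, the $u_n$ are multiples of the polynomials of family $0$, and the $u_n-u_{n-1}$ are multiples of those of family $1$;
- (c) relation (4) holds.

We check these for the following data, where $D_j=I+A_j(T-I)+C_j(T^{-1}-I)$.

| | II | III |
|---|---|---|
| family $j$ | $e_n(x;bq^{-j},cq^j)$ | $e_n(q^{-j}x;bq^{-j},c)$ |
| $x^2A_j$ | $(x-1)(x+bc)$ | $(x-q^j)(x+bc)$ |
| $x^2C_j$ | $c(q^jx-bq)$ | $cq^j(x-bq)$ |
| $u_n$ | $(bq)_n\,e_n$ | $(bq)_n\,e_n/(-q/c)_n$ |
| $z_j$ | $bq^{1-j}$ | $q^j$ |
| $\kappa_j$ | $(1-bq^{1-j})(1+cq^{j-1})$ | $c(q^{j-1}-b)$ |

Property (a) is visible in the table. Property (b) follows from

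$$
(1-bq^n)e_n-e_{n-1}=\sum_{i=0}^n\frac{q^{n-i}(1-bq^i)\phi_i}{(q)_{n-i}}=q^n(1-b)\,e_n(x;b/q,cq), \tag{6}
$$

$$
(1-bq^n)e_n-(1+q^n/c)\,e_{n-1}=q^n(1-b)\,e_n(x/q;b/q,c). \tag{7}
$$

Identity (6) holds term by term. For (7), the relation $q^i(x/q)_i=(x)_i-(1-q^i)(x)_{i-1}$ gives

$$
(1-b)\,\phi_i(x/q;b/q,c)=q^{-i}(1-bq^i)\phi_i-\phi_{i-1}/c\qquad(\phi_{-1}=0).
$$

Multiply by $q^n/(q)_{n-i}$, sum over $i$, and use the first equality in (6).

Property (c) for $j=1$ follows from the weight identities

$$
(q^{-s}-b)W_{b/q,cq}(s)=(1-b)(1+c)W_{b,c}(s),
$$

$$
(q^{-s}-q)W_{b/q,c}(s+1)=c(1-b)W_{b,c}(s).
$$

In III, the remaining mass of $\rho_1$ lies at $x=q$ and is removed by the factor $x-q$. For general $j$, shift the parameters and, in III, dilate by $q^{j-1}$.

It remains to identify the sum (5). In III,

$$
r_i=\frac{q^{k+1}(1-q^{i-1-k})}{c(q^i-b)},\qquad r_1\cdots r_j=\frac{(q^{-k})_j}{(q/b)_j}\Big(-\frac{q^{k+1}}{bc}\Big)^j, \tag{8}
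$$

so (5) is again the defining series of $P$.

In II, suppose first that $b\,(-cq)_k\ne0$. Then

$$
r_1\cdots r_j=\frac{q^j(q^{-k})_j}{(q/b)_j(-cq)_j}.
$$

This already gives the polynomials explicitly. To put them in the notation of [AD], use the two standard forms of the big q-Laguerre polynomial [KLS, (14.11.1)]:

$$
\sum_{j=0}^k\frac{(q^{-k})_j(X)_j\,q^j}{(aq)_j(a'q)_j(q)_j}
=\frac1{(q^{-k}/a')_k}\sum_{j=0}^k\frac{(q^{-k})_j(aq/X)_j}{(aq)_j(q)_j}\Big(\frac X{a'}\Big)^j .
$$

Take $X=q^{n+1}$, $a=1/b$ and $a'=-c$. Since $(t;1/q)_j=(-t)^jq^{-\binom j2}(1/t;q)_j$, the sum on the right is $M_k(bq^n;b,c;1/q)$. Hence

$$
\nu(u_n)=c^kq^{\binom{k+1}2}(bq^{-k})_k\,P(q^n).
$$

By continuity this also holds when $b\,(-cq)_k=0$. Steps 2 and 4 now finish both cases.

*Case IV.* Use the data of III with $b=0$ and $c=-q^{-\alpha}$, so that $u_n(-x)=(-1)^n\ell_n^\alpha(x)$. Properties (a)–(c) did not need $b\neq0$. The first formula in (8) gives $r_i=-q^{\alpha+k+1-i}(1-q^{i-1-k})$, so (5) gives the stated $P$. Now reflect $x\mapsto-x$.

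*Case V.* Use the data of Section 2 with $b=0$ and $c=-q^{-k}$, and put $\nu=\rho_1+N\delta_0$. By (3) and (4), $\rho_1(u_n)=1$ and $x\nu=(1+c)\rho_0$. Setting $x=b=0$ in (7) gives

$$
(1-q^n)u_n(0)=(1-q^{k+n})u_{n-1}(0).
$$

So $u_n(0)=(q^{n+1})_k/(q)_k$ and $\nu(u_n)=P(q^n)$. Apply Step 2, apply Step 4 with $z=0$, and reflect.

When $P$ is constant ($b=0$ in II, or $N=0$ in V), use $D_1^{k+1}$ as in the remark in Section 2. ∎

## 4. A complement: general Christoffel transforms

If one wants only the existence of an operator, no formula for the polynomials is needed. For finite sets $F_1,F_2,F_3$ of positive integers, put

$$
w=\prod_{f\in F_1}(x+bcq^{-f})\prod_{f\in F_2}(x-bq^{f+1})\prod_{f\in F_3}(x-q^{-f}),\qquad
d=\sum_{i=1}^3\Big(\sum_{f\in F_i}f-\binom{|F_i|}2\Big).
$$

**Theorem 3.** *Let $(b,c)$ be admissible. If $w\rho_{b,c}$ has orthogonal polynomials $Q_n$ with nonzero norms, then they are eigenfunctions of a q-difference operator of positive order at most $2d+2$.*

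Conjecture A of [AD] predicts order $2d+2$. Conjecture B1 is the case $b=0$, $F_1=F_2=\emptyset$, after reflection. The theorem gives the existence of the operator and this upper bound; it does not assert that the bound is attained. The analogues for Charlier, Meixner and Krawtchouk weights were proved in [DI] using Casorati determinants.

**Proof.** Write $\rho=\rho_{b,c}$, $D=D_{b,c}$, $m=\deg w$ and $r=d+1$. Consider the operators

$$
S=\sum_{j=0}^r\big(h_jD^j+D^jh_j\big),
$$

where each $h_j$ is multiplication by a polynomial of degree at most $m$. There are $(m+1)(r+1)$ free coefficients. Each $S$ raises degrees by at most $m$. It is symmetric for the form $\rho(fg)$, because $D$ has an orthogonal eigenbasis.

*Claim. The tuples $(h_j)$ for which $w$ divides $Sg$ for every polynomial $g$ form a space of dimension at least $2$.*

The condition says that the remainder of each $Sx^n$ modulo $w$ vanishes. This is a linear system whose coefficients are polynomials in $b,c$. An upper bound on its rank is a closed condition. We may therefore assume that $bc\ne0$ and that none of $b,-c,-bc$ is an integer power of $q$. Then $w$ has simple zeros.

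For $i=1,2,3$, let $x_s=-bcq^{-s}$, $bq^{s+1}$, $q^{-s}$, respectively. In each case the coefficient of $D$ that links $x_0$ to $x_{-1}$ vanishes. So $D$ acts on the values $(g(x_s))_{s\ge0}$ as a tridiagonal matrix $J$, and by our assumption $J_{s,s+1}J_{s+1,s}\ne0$.

Choose $\pi_s\neq0$ with $\pi_sJ_{st}=\pi_tJ_{ts}$. The matrix of $S$ then satisfies $\pi_sS_{st}=\pi_tS_{ts}$, and $S_{st}=0$ for $|s-t|>r$.

It suffices that, for each $i$, the rows indexed by $f\in F_i$ vanish. Row $f$ gives the $f+r+1$ equations $S_{ft}=0$, $0\le t\le f+r$. For distinct $f,f'\in F_i$, the equations $S_{ff'}=0$ and $S_{f'f}=0$ are equivalent. So there are at most $m(r+1)+d$ independent equations in all. The solution space has dimension at least $r+1-d=2$, which proves the claim.

The solutions with $h_1=\dots=h_r=0$ have $h_0\in\mathbb Rw$. Hence some solution has its last nonzero entry $h_j$ at an index $j\ge1$. The coefficient of $T^{\pm j}$ in this $S$ is $h_j(x)+h_j(q^{\pm j}x)$ times a nonzero rational function. It is nonzero because no power of $q$ equals $-1$. Thus $L=w^{-1}S$ is a q-difference operator of order $2j\le 2d+2$.

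The operator $L$ does not raise degrees. It is symmetric for $w\rho$, since $(w\rho)(g\,Lf)=\rho(g\,Sf)$. So $LQ_n$ has degree at most $n$ and is orthogonal to all polynomials of degree less than $n$. It is therefore a multiple of $Q_n$. ∎
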